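# A short proof of the critical mass theorem for the Keller–Segel equation with boundary drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez and Meunier showed that the equation $n_t=n_{xx}+n(t,0)\,n_x$ on the half-line, with zero flux at the origin, has critical mass $1$. We give a short and complete proof. One explicit barrier bounds $n(t,0)$ for all time whenever $M\le 1$, with no separate argument for $M=1$. One exponential moment forces blow-up whenever $M>1$. The solutions are classical and unique, and no moment or monotonicity assumption is needed.

## 1. Introduction

We study
$$
\begin{cases}
n_t=n_{xx}+a(t)\,n_x,\qquad a(t):=n(t,0), & t>0,\ x>0,\\
n_x(t,0)+a(t)^2=0,\qquad n(0,\cdot)=n_0 .
\end{cases}\tag{1}
$$
A *solution* on $[0,T)$ is a function $n\ge0$ that is continuous on $[0,T)\times[0,\infty)$, is $C^{1,2}$ on $(0,T)\times[0,\infty)$, satisfies (1) pointwise, and has $\int_0^\infty n(t,x)\,dx$ locally bounded on $[0,T)$.

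**Theorem.** *Let $n_0\geq 0$ be continuous and integrable on $[0,\infty)$, with mass $M$. Then (1) has a unique maximal solution, defined on an interval $[0,T^*)$, and its mass is constant.*

**(a)** *If $M\le1$, then $T^*=\infty$. Moreover, choose $\delta>0$ so small that $n_0\le 1/\delta$ on $[0,\delta]$. Then, for all $t>0$,*
$$
n(t,0)<\frac6\delta,\qquad \|n(t)\|_\infty\le \frac6\delta+\min\Big\{\|n_0\|_\infty,\ \frac1{\sqrt{4\pi t}}\Big\}.
$$

**(b)** *If $M>1$, define $\lambda>0$ by $\int_0^\infty e^{-\lambda x}n_0\,dx=1$. Then*
$$
T^*\le \frac{\log M}{\lambda^2},\qquad \limsup_{t\uparrow T^*}\,n(t,0)=\infty .
$$

This contains the main theorem of Calvez and Meunier [1, Theorem 1]. They also assume that $J:=\int_0^\infty xn_0\,dx$ is finite and, in (b), that $n_0$ is nonincreasing.

### Previous proofs

- The note [1] obtains blow-up from the first moment, propagation of monotonicity and Jensen's inequality. For global existence it gives entropy estimates and only sketches the rest.

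- Calvez, Hawkins, Meunier and Voituriez [2] give the full existence proof. It combines entropy dissipation, a trace inequality, control of the negative part of the entropy, regularisation and Aubin–Simon compactness. The case $M=1$ needs a second, superlinear trace inequality. The resulting solutions are weak.

- Lepoutre, Meunier and Muller [3] prove a comparison principle for $\int_0^x n$. Using it and a Fourier series subsolution, they remove the monotonicity assumption and obtain $T^*\le \frac{J^2}{M^2}\big(\frac4{M-1}+\frac23\big)$.

- Meunier and Souplet [4] obtain bounded classical solutions for $M\le1$ in a related model on bounded domains. They use entropy, semigroup estimates and $\varepsilon$-regularity.

- Baker, Hambly and Jettkant [5] prove the dichotomy for a McKean–Vlasov formulation with reflected Brownian motion. They allow measure data and need no moment or monotonicity assumption. Their unknown corresponds to $\int_0^t a$, and breakdown means the formation of an atom at the origin. That statement does not by itself bound $a$.

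As noted in [1], equation (1) is the derivative of a supercooled Stefan problem. For related global existence results on bounded intervals, see [6, 7].

### What is new

The dichotomy and the removal of monotonicity are known. The contribution here is the proof.

The main new ingredient is the barrier (4). Exponential barriers are classical for the Stefan problem [6], and the argument by Hopf's lemma at a first contact time appears in [3]. But a pure exponential fails at critical mass, for example when $n_0$ has compact support. A cubic cut-off repairs this. All masses $M\le1$ are then handled by one computation, without entropy, functional inequalities, compactness or stochastic analysis. To my knowledge, the explicit uniform bound in (a) is also new.

For (b) we use an exponential moment, a device familiar from related problems [8, 9]. Here it satisfies a closed linear differential equation, so the lower bounds on the drift used in [1, 3, 5] are unnecessary.

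The whole argument about the mass threshold is in Section 2. Section 3 proves local solvability by the classical method of heat potentials [10, Ch. 8]. Section 4 is a supplement on convergence at critical mass and is not needed for the Theorem.

### Tools

We quote no nonlinear result. Besides the weak maximum principle and basic properties of the heat equation, we use two textbook linear facts; see [10, Ch. 2] and [11, Chs. II and IV].

**(H) Strong maximum principle and Hopf's lemma.** Let $z\ge0$ be continuous on $[0,t_1]\times[0,1]$ and $C^{1,2}$ for $t>0$. Suppose $z_t\ge z_{xx}+a(t)z_x$ with $a$ bounded. If $z(0,\cdot)\not\equiv0$ and $z(t_1,0)=0$, then $z_x(t_1,0)>0$.

**(R) Boundary regularity.** Let $V$ be continuous on $(0,T)\times[0,\infty)$, vanish at $x=0$, and solve $V_t-V_{xx}=g$ for $x>0$. If $g$ is locally bounded, then $V_x$ is locally Hölder continuous. If $g$ is locally in the parabolic Hölder class $C^{k+\gamma}$, with $k\ge0$ an integer and $0<\gamma<1$, then $V$ is locally in $C^{k+2+\gamma}$. All these properties are understood up to $x=0$.

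## 2. Proof of the Theorem

The following local statement holds for every mass. It is proved in Section 3.

**Proposition.** *Problem (1) has a unique maximal solution, with $T^*>0$, and it is smooth for $t>0$. If $T^*<\infty$, then $a$ is unbounded. For $0<t<T^*$,*
$$
\|n(t)\|_\infty\le \min\Big\{\|n_0\|_\infty,\frac M{\sqrt{4\pi t}}\Big\}+\frac{1+M}2\,\max_{[0,t]}a .
$$

It therefore suffices to bound $a$ when $M\le1$, and to bound $T^*$ when $M>1$.

For $\varphi\in C_c^2([0,\infty))$, integration by parts gives
$$
\int_0^\infty\varphi\, n(t)\,dx=\int_0^\infty\varphi\, n_0\,dx+\int_0^t\Big(a\,\varphi'(0)+\int_0^\infty(\varphi''-a\varphi')\,n\,dx\Big)d\tau. \tag{2}
$$
By a cut-off and dominated convergence, (2) holds whenever $\varphi,\varphi',\varphi''$ are bounded. Taking $\varphi=1$ shows that the mass is constant.

### The case $M\le1$

The rescaling $n\mapsto\delta\, n(\delta^2t,\delta x)$ preserves (1) and the mass. We may thus assume $\delta=1$, that is, $n_0\le1$ on $[0,1]$. Put $u(t,x)=1-\int_0^xn(t,y)\,dy$. Then
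$$
u_t=u_{xx}+au_x,\qquad u(t,0)=1,\qquad u_x(t,0)=-a(t),\qquad u\ge1-M\ge0. \tag{3}
$$
We compare $u$ with
$$
w(t,x)=\Big(1-\frac{x^3}{\ell^3}\Big)e^{-Kx},\qquad \ell=1+t,\qquad K=6-\frac3{\ell^2}\in[3,6). \tag{4}
$$
Write $\psi=1-x^3/\ell^3$, and note that $K'=6/\ell^3$. For $0\le x\le \ell$ we have $w_x\le0$ and
$$
e^{Kx}\,(w_t-w_{xx}-Kw_x)=\psi_t-K'x\psi-\psi_{xx}+K\psi_x
=\frac{3x^2}{\ell^3}\Big(\frac x\ell+\frac{2x^2}{\ell^3}-K\Big)\le0 . \tag{5}
$$

Initially $a(0)\le1<K(0)$. Suppose there is a first time $t_1$ with $a(t_1)=K(t_1)$. Up to that time $a\le K$. By (5) and $w_x\le 0$, the function $z=u-w$ satisfies $z_t\ge z_{xx}+az_x$ for $0<t\le t_1$ and $0<x<\ell$. On the parabolic boundary of this region:

- at $x=0$ we have $z=0$;
- at $x=\ell$ we have $z=u\ge0$;
- at $t=0$ we have $z\ge(1-x)\big(1-(1+x+x^2)e^{-3x}\big)>0$ for $0<x<1$.

So $z\ge0$ by the maximum principle, and (H) gives
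$$
0<z_x(t_1,0)=K(t_1)-a(t_1),
$$
a contradiction. Hence $a<K<6$ on $[0,T^*)$. With the Proposition, this proves (a). ∎

### The case $M>1$

The integral $\int_0^\infty e^{-\lambda x}n_0\,dx$ decreases continuously from $M$ to $0$ as $\lambda$ runs from $0$ to $\infty$, so the number $\lambda$ in (b) exists. Let $L(t)=\int_0^\infty e^{-\lambda x}n(t,x)\,dx$. By (2),
$$
L'=\lambda^2L+\lambda a\,(L-1),\qquad L(0)=1 .
$$
Equivalently, $(L-1)'=(\lambda^2+\lambda a)(L-1)+\lambda^2$, so $L\ge1$. Since $a\ge0$, it follows that $L'\ge\lambda^2L$. Therefore
$$
e^{\lambda^2t}\le L(t)\le M\qquad(0\le t<T^*).
$$
With the Proposition, this proves (b). ∎

**Remark 1.** The stationary states of (1) correspond to $u=e^{-Kx}$. Cutting off this function by $\psi$ creates the error $-\psi_{xx}$ in (5). For a cubic cut-off the error is linear in $x$, so a slow increase of $K$ cancels it.

**Remark 2.** If $J<\infty$, Jensen's inequality gives $\lambda\ge M\log M/J$. Hence
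$$
T^*\le\frac{J^2}{M^2\log M}\le\frac{J^2}{M^2}\Big(\frac1{M-1}+\frac12\Big),
$$
which improves the bound of [3] for every $M>1$.

## 3. Proof of the Proposition

We reduce (1) to a scalar equation for $a$ and solve that equation by contraction.

Let $G(t,y)=(4\pi t)^{-1/2}e^{-y^2/4t}$. Extend $n_0$ by zero to $y<0$, and set
$$
N_0(y)=\int_{-\infty}^yn_0,\qquad F(t,\cdot)=G(t,\cdot)*N_0,\qquad f(t,\cdot)=F_y(t,\cdot)=G(t,\cdot)*n_0 .
$$

**Step 1: a heat potential.** Given any continuous $a\ge0$ on $[0,T]$, put $s(t)=\int_0^ta$ and
$$
W(t,y)=F(t,y)-\int_0^ta(\tau)\,G\big(t-\tau,y-s(\tau)\big)\,d\tau .
$$
By Duhamel's formula, $W$ is the unique bounded continuous distributional solution on $[0,T]\times\mathbb R$ of
$$
W_t-W_{yy}=-a(t)\,\delta_{y=s(t)},\qquad W(0,\cdot)=N_0. \tag{6}
$$
It tends to $0$ as $y\to-\infty$ and to $M$ as $y\to+\infty$, uniformly in $t$.

Let $v=v(t,r)=\big(s(t)-s(t-r)\big)/r$ be the mean of $a$ over $[t-r,t]$. For $t>0$ and $x\ne0$, differentiation gives
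$$
\begin{aligned}
W_y(t,s(t)+x)={}&f(t,s(t)+x)+\frac12\int_0^ta(t-r)\,v\,G(r,x+vr)\,dr\\
&+\frac12\int_0^ta(t-r)\,e^{-xv/2-v^2r/4}\;\frac xr\,G(r,x)\,dr .
\end{aligned}\tag{7}
$$
The measure $\frac{|x|}rG(r,x)\,dr$ on $(0,\infty)$ has mass one and concentrates at $r=0$ as $x\to0$. So the last term tends to $\pm a(t)/2$ as $x\to0^\pm$. Thus, locally uniformly in $t>0$, the one-sided limits are
$$
W_y(t,s(t)\pm0)=\tfrac12\big(\Phi[a](t)\pm a(t)\big), \tag{8}
$$
where
$$
\Phi[a](t)=2f(t,s(t))+\int_0^ta(t-r)\,\frac{v\,e^{-v^2r/4}}{\sqrt{4\pi r}}\,dr\ \ge 0 .
$$

To treat the corner, let $q=\int_x^\infty G(t,y)\,dy$. For $x>0$ this equals $\frac12\int_0^t\frac xrG(r,x)\,dr$. Recall that $s(t)=O(t)$ and that $n_0$ is integrable and continuous on $[0,\infty)$. As $(t,x)\to(0,0)$ with $t,x>0$, the three terms of (7) are therefore
$$
n_0(0)(1-q)+o(1),\qquad O(\sqrt t),\qquad a(0)\,q+o(1). \tag{9}
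$$
The first two estimates also hold at $x=0$, where $q=\frac12$. Hence $\Phi[a]$ is continuous on $[0,T]$, with $\Phi[a](0)=n_0(0)$.

**Step 2: problem (1) is equivalent to $a=\Phi[a]$.** Let $n$ be a solution, extended by zero to $x<0$. The function $\int_{-\infty}^{y-s(t)}n(t,x)\,dx$ is bounded and continuous. It solves the heat equation off the curve $y=s(t)$, and its $y$-derivative jumps by $a(t)$ across the curve. So it solves (6) and equals $W$. Thus $a$ determines $n$. Also $W_y(t,s(t)-0)=0$, so $a=\Phi[a]$ by (8).

Conversely, suppose that $a=\Phi[a]$, so that $W_y(t,s(t)-0)=0$. For $\varepsilon>0$, the two functions $\pm W-\varepsilon e^{t+y}$ solve the heat equation in $y<s(t)$. They are negative at $t=0$ and tend to $0$ as $y\to-\infty$. By the maximum principle, a positive supremum would be attained on the curve at some $t>0$. This is impossible, because the left $y$-derivative is negative there. Letting $\varepsilon\to0$ gives $W=0$ for $y\le s(t)$.

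Consequently $N(t,x)=W(t,s(t)+x)$, for $x\ge0$, satisfies
$$
N_t-N_{xx}=aN_x,\qquad N(t,0)=0,\qquad N_x(t,0)=a(t),\qquad N(t,\infty)=M. \tag{10}
$$
Put $n=N_x$. By (7) it is nonnegative, and by (10) it has mass $M$. By (7)–(9) and $a(0)=n_0(0)$, it is continuous on $[0,T]\times[0,\infty)$ with initial value $n_0$.

The right-hand side $N_x(t,0)N_x$ in (10) is as regular as $N_x$. Repeated use of (R) therefore shows that $N$ is smooth for $t>0$, up to $x=0$. Differentiating the equation in (10) gives the equation in (1), and evaluating it at $x=0$ gives the boundary condition. So $n$ solves (1).

The bound in the Proposition also follows from (7). Let $A=\max_{[0,t]}a$ and $x>0$. The first term is at most $\min\{\|n_0\|_\infty,M/\sqrt{4\pi t}\}$, and the third is at most $A/2$. Since $W(t,s(t))=0$, the second is at most
$$
\frac A2\int_0^ta(t-r)\,G(r,vr)\,dr=\frac A2\,F(t,s(t))\le\frac{AM}2 .
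$$

**Step 3: solving $a=\Phi[a]$.** Fix $T>0$ and $R>n_0(0)$. Equip
$$
X=\{a\in C[0,T]:0\le a\le R\}
$$
with the complete metric given by $\|a\|_\kappa=\sup_t e^{-\kappa t}|a(t)|$. If $a,\tilde a\in X$ and $\|a-\tilde a\|_\kappa=\varepsilon$, then
$$
\max\big\{|a-\tilde a|(t-r),\ |v-\tilde v|(t,r)\big\}\le\varepsilon e^{\kappa t}\min\Big\{1,\frac1{\kappa r}\Big\},
\qquad |s-\tilde s|(t)\le\varepsilon e^{\kappa t}\sqrt{t/\kappa}.
$$
We combine these bounds with three facts:

- $|f_y(t,y)|\le C/\sqrt t$ for $0<t\le T$ and $0\le y\le RT$, because $n_0$ is bounded on $[0,RT+1]$ and integrable beyond;
- the map $v\mapsto ve^{-v^2r/4}$ is $1$-Lipschitz;
- $\int_0^\infty\min\{1,1/(\kappa r)\}\,r^{-1/2}\,dr=4/\sqrt\kappa$.

They give $\|\Phi[a]-\Phi[\tilde a]\|_\kappa\le C'\varepsilon/\sqrt\kappa$, with $C'$ independent of $\kappa$. For large $\kappa$, the map $a\mapsto\min\{\Phi[a],R\}$ is thus a contraction of $X$. Its unique fixed point $b$ has $b(0)=n_0(0)<R$, and solves $b=\Phi[b]$ as long as $b<R$. This gives local existence.

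Two nonnegative continuous solutions of $a=\Phi[a]$ on a compact interval are fixed points of the same contraction once $R$ is large, so they coincide. Hence there is a unique maximal solution $a$, on an interval $[0,T^*)$.

Finally, suppose that $T^*<\infty$ and $a$ is bounded. Take $T>T^*$ and $R>\sup a$. Since $\Phi[a](t)$ depends only on $a|_{[0,t]}$, uniqueness of the fixed point on shorter intervals gives $b=a$ on $[0,T^*)$. Then $b(T^*)<R$, so $b$ extends $a$ past $T^*$, contradicting maximality. ∎

This completes the proof of the Theorem.

## 4. Supplement: convergence at critical mass

The note [1] also announces convergence in relative entropy when $M=1$. The convergence theorems in [2, 5] assume a finite second moment; see [12] for the related stability of travelling waves in the Stefan problem. The bound in (a) gives a short proof that needs only the first moment.

**Corollary.** *Let $M=1$ and $J<\infty$. Put $\alpha=1/J$ and $h(x)=\alpha e^{-\alpha x}$. Then $\int_0^\infty n\log(n/h)\,dx\to0$ as $t\to\infty$.*

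*Proof.* Apply (2) to $\varphi=x\chi(x/R)$, where $\chi$ is a smooth nonincreasing cut-off equal to $1$ near $0$, and let $R\to\infty$. This gives $\int xn(t)\,dx=J$. Equivalently, $\int_0^\infty u(t,x)\,dx=J$, with $u$ as in (3).

By (3), $u_x+au=0$ at $x=0$. Hence $U=\int_0^xu$ also solves $U_t=U_{xx}+aU_x$, and so does
$$
D=1-u-\alpha U .
$$
We have $|D|\le1$ and $D(t,0)=0$. The initial value $D_0$, extended by zero, is continuous and vanishes at $\pm\infty$. The maximum principle gives
$$
|D(t,x)|\le\big(G(t,\cdot)*|D_0|\big)(x+s(t)),
$$
so $\|D(t)\|_\infty\to0$. Solving $U_x+\alpha U=1-D$ with $U(t,0)=0$ yields
$$
|u(t,x)-e^{-\alpha x}|\le2\|D(t)\|_\infty\to0. \tag{11}
$$

The function $W$ takes values in $[0,1]$ and solves the heat equation in $y>s(t)$, where $s$ is nondecreasing. The interior derivative estimates for the heat equation therefore give
$$
n\le C/\rho,\qquad |n_x|\le C/\rho^2,\qquad \rho=\min\{x,\sqrt t\}.
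$$
The second estimate and (11) imply $n(t,x)\to h(x)$ for every $x>0$. The first estimate and part (a) imply $n\log n\le C'\mathbf 1_{\{x\le C\}}$ for large $t$. By Fatou's lemma,
$$
\limsup_{t\to\infty}\int n\log n\,dx\le\int h\log h\,dx=\log\alpha-1 .
$$
Since $0\le\int n\log(n/h)\,dx=\int n\log n\,dx-\log\alpha+1$, the claim follows. ∎
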